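\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}^2}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of uniqueness at fixed energy on three-dimensional asymptotically hyperbolic St\"ackel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Gobin: on a toric cylinder with two asymptotically hyperbolic ends, a St\"ackel metric satisfying the Robertson condition is determined up to isometry by its scattering operator at one non-zero energy. The joint spectrum of the angular operators is neither counted nor shown to be separated. One quasimode shows that it has no large holes in a sector, and the Schwarz lemma with a Gaussian weight shows that such a set is a set of uniqueness. All the bounds on the radial equation come from one Gronwall inequality and one comparison with a hyperbolic cosine.
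\end{abstract}

\section{Introduction and statement of the main result}

St\"ackel metrics are those for which the geodesic Hamilton--Jacobi equation separates in orthogonal coordinates. Under the Robertson condition, the Helmholtz equation separates as well. Gobin \cite{Go} studied such metrics on a three-dimensional toric cylinder with two asymptotically hyperbolic ends, and gave a positive answer to the following question.
\begin{center}
\emph{Can the metric be recovered, up to isometry, from scattering at a single energy?}
\end{center}
The purpose of this paper is to prove his theorem by elementary means.

The theorem extends the work of Daud\'e, Kamran and Nicoleau \cite{DKN1} on Liouville surfaces, and both papers rest on Regge's idea of complex angular momenta \cite{Re}. In dimension three there are two coupled angular momenta, and the data are only known on their joint spectrum. To pass from this discrete set to $\C^2$, Gobin applies a theorem of Berndtsson \cite{Ber}, which requires a uniformly separated set of zeros with a quadratic counting function. He obtains the separation from the asymptotics of two Hill discriminants, and the count from Colin de Verdi\`ere's theory of joint spectra \cite{CdV}. The growth estimates use three Liouville transformations, and the radial equation is recovered through the singular Borg--Marchenko theorem of \cite{FY,DKN1}.

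We know of no other proof. The same complexification scheme is followed in \cite{DKN2} for the Calder\'on problem on conformally St\"ackel manifolds. Uniqueness in the smooth anisotropic Calder\'on problem has recently been announced in \cite{OAI}, but that statement concerns compact manifolds at zero frequency, and it is not used here.

We keep the outline of \cite{Go} and dispense with the tools just listed. The main observation is that it suffices to know that every large disc in some sector meets the joint spectrum. This property is easy to prove and easy to use.

\subsection{Description of the framework}\label{frame}

Let $\mathcal M=(0,A)_{x^1}\times\T_{x^2,x^3}$, where $\T$ is a product of two circles, and put $t=\min(x^1,A-x^1)$. A St\"ackel matrix is a smooth $3\times3$ matrix $S=(s_{ij}(x^i))$. With $s^{i1}$ the cofactor of $s_{i1}$, its metric is
\[ g=\sum_{i=1}^3\frac{\det S}{s^{i1}}\,(dx^i)^2 .\]

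\begin{definition}[\cite{Go}]\label{def}
The metric $g$ is an asymptotically hyperbolic St\"ackel metric satisfying the Robertson condition if the following properties hold.
\begin{enumerate}
\item It is riemannian, $s_{12},s_{13},s_{23},s_{32}>0$ and $s_{22},s_{33}<0$. In particular $\det S$ and the three cofactors $s^{i1}$ are positive.
\item There are functions $f_i(x^i)$ such that $s^{11}s^{21}s^{31}/\det S=f_1f_2f_3$.
\item There is $\epsilon>0$ such that, at both ends, each $w\in\{t^2s_{11},s_{12},s_{13}\}$ satisfies
\[ (t\partial_t)^n(w-1)=O\big((1+|\log t|)^{-1-\epsilon-\min(n,1)}\big),\qquad n\geq0 .\]
\end{enumerate}
\end{definition}

Letting $x^1\to0$ in the Robertson condition shows that we can take $f_2=s_{23}-s_{22}$ and $f_3=s_{32}-s_{33}$. For $j=2,3$, the change of variable $x^j\mapsto\int\sqrt{f_j}\,dx^j$ divides the $j$-th row of $S$ by $f_j$. In the new coordinates,
\begin{equation}\tag{N}\label{N}
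f_2=s_{23}-s_{22}=1,\qquad f_3=s_{32}-s_{33}=1 .
\end{equation}
It is a standing convention of \cite{Go} that all metrics are written in such coordinates, and we adopt it. Appendix \ref{app} shows that the theorem also holds without it. The metric induced by $t^2g$ on each end, and the corresponding Hilbert space, are
\[ g_0=s^{11}\big((dx^2)^2+(dx^3)^2\big),\qquad \Hc=L^2(\T,s^{11}dx^2dx^3).\]

\subsection{Scattering operator and statement of the main result}

Fix a real number $\lambda\neq0$ and put $E=\lambda^2+1$. We write $f\in\mathcal B^\star$ if
\[ \frac1{\log N}\int_{1/N}^{A-1/N}\|f(x^1,\cdot)\|_{\Hc}^2\,\frac{dx^1}{t^3}\]
stays bounded as $N\to\infty$, and $f\simeq0$ if it tends to $0$. The scattering operator is defined by the following result of Isozaki and Kurylev \cite{IK}, recalled in \cite[Section 1.4]{Go}.\footnote{Section numbers refer to the arXiv version of May 2016. Its Section 1.4 prints the two-dimensional exponents $\frac12\pm i\lambda$ and weight $t^{-2}$. We write the three-dimensional ones; the exponents $1\pm i\lambda$ are those used in its Section 2.3.} For each $\psi^{-}=(\psi_0^-,\psi_1^-)\in\Hc\oplus\Hc$, there is exactly one pair $(f,\psi^+)\in\mathcal B^\star\times(\Hc\oplus\Hc)$ such that $-\Delta_gf=Ef$ and
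\begin{equation}\label{scat}
f\simeq\omega_-\,t^{1+i\lambda}\psi_j^--\omega_+\,t^{1-i\lambda}\psi_j^+\quad\text{near the end }\{x^1=jA\},\quad j=0,1 .
\end{equation}
Here $\omega_\pm$ are non-zero constants depending only on $\lambda$. The map $S_g(\lambda):\psi^-\mapsto\psi^+$ is unitary on $\Hc\oplus\Hc$.

\begin{theorem}[Gobin \cite{Go}]\label{main}
Let $g$ and $\tilde g$ be two metrics on $\mathcal M$ as in Definition \ref{def}, and suppose that $S_g(\lambda)=S_{\tilde g}(\lambda)$ for one real $\lambda\neq0$. Then $\tilde g=\Psi^\star g$ for a diffeomorphism $\Psi$ of $\mathcal M$ which extends as the identity on the two ends.
\end{theorem}

A tilde marks the objects attached to $\tilde g$. As in \cite[Section 3.1]{Go}, the equality of the two operators includes that of the Hilbert spaces on which they act, that is, $s^{11}=\tilde s^{11}$.

\subsection{Overview of the proof}

\noindent\underline{Step 1} (Section \ref{direct}). The Helmholtz equation separates into a joint eigenvalue problem for two angular operators $H,L$ and a radial equation $u''=(q+\mu^2+\nu^2b)u$. The scattering data are expressed through two entire functions $\Delta,\delta$ of $(\mu,\nu)$, which we bound by Gronwall's inequality.

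\smallskip\noindent\underline{Step 2} (Section \ref{angular}). The differences $H-\tilde H$ and $L-\tilde L$ are multiplication operators. They preserve a finite-dimensional eigenspace of the transmission operator, and this forces them to vanish.

\smallskip\noindent\underline{Step 3} (Section \ref{radial}). The joint spectrum has no large holes in a sector, hence $\Delta=\tilde\Delta$ and $\delta=\tilde\delta$ on $\C^2$. It follows that $q=\tilde q$ and $b=\tilde b$.

\smallskip\noindent\underline{Step 4} (Section \ref{end}). Only a conformal factor remains, and the maximum principle determines it.

\medskip
Besides the definition of $S_g(\lambda)$, we only use textbook results. Two of them are stated here (see \cite{Bo,Ho}).
\begin{itemize}
\item \emph{Paley--Wiener.} An entire function of exponential type on $\C^n$ which is square integrable on $i\R^n$ has the form $\int h(s)e^{s\cdot\zeta}ds$, with $h\in L^2(\R^n)$ compactly supported.
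\item \emph{Phragm\'en--Lindel\"of.} An entire function of exponential type on $\C$ which is bounded on the two sides of a quadrant is bounded in that quadrant.
\end{itemize}

\section{The direct problem}\label{direct}

\subsection{Separation of variables}

By \eqref{N}, the cofactors are
\[ \rho:=s^{11}=-s_{22}-s_{32},\qquad s^{21}=s_{12}+s_{32}(s_{13}-s_{12}),\qquad s^{31}=s_{12}-s_{22}(s_{13}-s_{12}).\]
Let $\rho_0=\max\rho$ and $\beta_0=\min s_{32}$. Define $\alpha(x^2)$ and $\beta(x^3)$ by $-s_{22}=\beta_0+\rho_0\alpha$ and $s_{32}=\beta_0+\rho_0\beta$. Then
\begin{equation}\label{ab}
\rho=\rho_0(\alpha-\beta),\qquad 0=\min\beta\leq\max\beta<\min\alpha\leq\max\alpha=1 .
\end{equation}
Thus \emph{$\rho$ determines $\alpha$ and $\beta$}, through $\rho_0\alpha=\max_{x^3}\rho$. Define $a(x^1)$ and $b(x^1)$ by
\[ a=s_{12}+\beta_0(s_{13}-s_{12}),\qquad ab=s_{12}+(\beta_0+\rho_0)(s_{13}-s_{12}).\]
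These are values of $s^{21}$ and $s^{31}$, so $a,b>0$. We have
\[ s^{31}=a\sigma_2,\quad s^{21}=a\sigma_3,\qquad\text{where}\quad \sigma_2=1-\alpha+\alpha b,\quad \sigma_3=1-\beta+\beta b .\]
Put $\phi=(a/f_1)^{1/4}$ and take $r=\int_0^{x^1}\sqrt a\in(0,\ell)$ as radial variable; a prime denotes $d/dr$. The Robertson condition reads $\det S=a\phi^4\rho\sigma_2\sigma_3$. Therefore
\begin{equation}\label{normal}
g=\phi^4\big(\sigma_2\sigma_3\,dr^2+\rho\sigma_2\,(dx^2)^2+\rho\sigma_3\,(dx^3)^2\big),
\end{equation}
and, expanding $\det S$ along its first column,
\begin{equation}\label{rob}
\phi^4\sigma_2\sigma_3=\frac{s_{11}}a+\frac{\sigma_3s_{21}+\sigma_2s_{31}}\rho .
\end{equation}

With $A_j=-\partial_j^2-Es_{j1}$, the angular operators are
\begin{equation}\label{HL}
H=\frac{(1-\beta)A_2+(1-\alpha)A_3}{\rho}+c_H,\qquad L=\frac{\beta A_2+\alpha A_3}{\rho}+c_L .
\end{equation}
Integration by parts and \eqref{ab} show that they are symmetric and bounded below on $C^\infty(\T)\subset\Hc$. We choose the constants $c_H,c_L$ so that both greatest lower bounds are $0$. Let $V_H,V_L\in C^\infty(\T)$ be the terms of order zero of $H$ and $L$, and set
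\[ q(r)=\frac{\phi''}\phi-E\,\frac{s_{11}}a-c_H-c_Lb .\]
By \eqref{rob},
\begin{equation}\label{key}
q+V_H+bV_L=\frac{\phi''}{\phi}-E\phi^4\sigma_2\sigma_3 .
\end{equation}
From \eqref{normal} we get $\phi^4\sigma_2\sigma_3\Delta_g=\phi^{-2}\partial_r\phi^2\partial_r+\rho^{-1}(\sigma_3\partial_2^2+\sigma_2\partial_3^2)$. Hence $f=U/\phi$ solves $-\Delta_gf=Ef$ if and only if
\begin{equation}\label{sep}
U''=(q+H+bL)\,U .
\end{equation}

\begin{lemma}\label{basis}
The space $\Hc$ has an orthonormal basis of smooth functions $Y_m$ with
\[ HY_m=\mu_m^2Y_m,\qquad LY_m=\nu_m^2Y_m,\qquad \mu_m,\nu_m\geq0,\qquad \mu_m+\nu_m\to\infty .\]
No $Y_m$ vanishes on a non-empty open set.
\end{lemma}

\begin{proof}
The operator $H+L=\rho^{-1}(A_2+A_3)+c_H+c_L$ is elliptic. So $\Hc$ is the orthogonal sum of its eigenspaces, which are finite-dimensional and consist of smooth functions, and its eigenvalues tend to $+\infty$. Each eigenspace has the form $\ker(B_2+B_3)$, where $B_2=A_2-\kappa\rho_0\alpha$ and $B_3=A_3+\kappa\rho_0\beta$ for some $\kappa\in\R$. The operators $B_2$ and $B_3$ act in different variables, so they commute and preserve this kernel. Since $\beta A_2+\alpha A_3=\beta B_2+\alpha B_3$, we have on the kernel
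\[ L-c_L=-B_2/\rho_0=B_3/\rho_0 .\]
Thus $L$ preserves each eigenspace, and we diagonalize it there. The last formula shows that $Y_m$ solves a linear ordinary differential equation in $x^2$ and another in $x^3$. If it vanished on a rectangle, it would vanish everywhere.
\end{proof}

\begin{lemma}\label{ends}
Let $\varepsilon(r)=(1+|\log r|)^{-1-\epsilon}$. As $r\to0$,
\[ r\sim t,\qquad \phi\sim r^{-1/2},\qquad b\to1,\qquad rb'=O(\varepsilon(r)),\qquad r^2q+\lambda^2+\tfrac14=O(\varepsilon(r)).\]
The same holds at the other end, with $\ell-r$ in place of $r$. In particular $b$ and $1/b$ are bounded, and $b'\in L^1(0,\ell)$.
\end{lemma}

\begin{proof}
Write $w=[1]$ if $(t\partial_t)^n(w-1)=O(\varepsilon(t))$ for $n=0,1,2$. This property is stable under products and real powers. By Definition \ref{def}, the functions $a$, $b$ and $t^2s_{11}$ are $[1]$. So is $t^2\phi^4$, by \eqref{rob} at a fixed point of $\T$, and so is $r/t=\int_0^1\sqrt{a(st)}\,ds$. As $r\partial_r=[1]\,t\partial_t$, we may replace $t$ by $r$ in these estimates. Then $\phi=r^{-1/2}[1]$ gives $r^2\phi''/\phi=\frac34+O(\varepsilon(r))$, and $\frac34-E=-\lambda^2-\frac14$.
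\end{proof}

\subsection{The radial solutions and the characteristic functions}

For $(\mu,\nu)\in\C^2$ we consider the radial equation
\begin{equation}\label{rad}
u''=Qu,\qquad Q=q+\mu^2+\nu^2b .
\end{equation}
We write $k=2/\ell+|\mu|+|\nu|$, $\Theta=|\re\mu|+|\re\nu|\sup\sqrt b$ and $W(u,v)=uv'-u'v$. Constants denoted by $C$ do not depend on $(\mu,\nu)$.

\begin{lemma}\label{upper}
Equation \eqref{rad} has solutions $u_\pm\sim r^{1/2\pm i\lambda}$ as $r\to0$, and $v_\pm\sim(\ell-r)^{1/2\pm i\lambda}$ as $r\to\ell$. They are entire in $(\mu^2,\nu^2)$, and $W(v_+,v_-)=-W(u_+,u_-)=2i\lambda$. For $1/k\leq r\leq\ell-1/k$,
\begin{equation}\label{bound}
k^{1/2}|u_\pm|+k^{-1/2}|u_\pm'|\leq Ce^{r\Theta},\qquad k^{1/2}|v_\pm|+k^{-1/2}|v_\pm'|\leq Ce^{(\ell-r)\Theta}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $u=u_\pm$. Put $w=r^2Q+\lambda^2+\frac14$. Then $u=r^{1/2}y$ solves \eqref{rad} if $(r\partial_r)^2y+\lambda^2y=wy$, and we define $y$ by the Volterra equation
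\begin{equation}\label{volterra}
y(r)=r^{\pm i\lambda}+\frac1\lambda\int_0^r\sin\Big(\lambda\log\frac rs\Big)\,w(s)\,y(s)\,\frac{ds}s .
\end{equation}
On $(0,\ell/2]$ we have $|w(s)|\leq C(\varepsilon(s)+k^2s^2)$, which is integrable for $ds/s$. So the iteration converges, locally uniformly in $(\mu,\nu)$. This gives the analyticity, the behaviour of $y$ and $ry'$ at $0$, and hence the Wronskian. Since $\int_0^{1/k}|w|\,ds/s\leq C$, it also gives $|y|+|ry'|\leq C$ on $(0,1/k]$. This is \eqref{bound} at $r=1/k$.

Now let $\Omega=(1+|\mu|^2+|\nu|^2b)^{1/2}$, which is comparable to $k$, and $\mathcal E=\Omega|u|^2+|u'|^2/\Omega$. We differentiate, and use $2|uu'|\leq\mathcal E$ and the identity $\big|\mu^2+|\mu|^2\big|=2|\mu||\re\mu|$, together with the same identity for $\nu$:
\[ \frac{|\mathcal E'|}{\mathcal E}\leq\frac{|\Omega'|}\Omega+\frac{|Q+\Omega^2|}\Omega\leq\frac{|b'|}{2b}+\frac{|q|+1}\Omega+2\Theta .\]
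By Lemma \ref{ends}, $\int_{1/k}^{\ell-1/k}|q|\leq Ck$. So the first two terms on the right have integral at most $C$ over $[1/k,\ell-1/k]$, and $\mathcal E(r)\leq Ce^{2r\Theta}$ on this interval.
\end{proof}

The characteristic functions $\Delta(\mu,\nu)$ and $\delta(\mu,\nu)$ are defined by
\begin{equation}\label{char}
u_-=\Delta\,v_++\delta\,v_- .
\end{equation}
Thus $2i\lambda\Delta=W(u_-,v_-)$ and $2i\lambda\delta=W(v_+,u_-)$. They are entire, and \eqref{bound} at $r=\ell/2$ gives
\begin{equation}\label{type}
|\Delta|+|\delta|\leq Ce^{\ell\Theta}\qquad\text{on }\C^2 .
\end{equation}
For real $(\mu,\nu)$ we have $u_+=\overline{u_-}$ and $v_+=\overline{v_-}$. Computing $W(u_+,u_-)$ from \eqref{char} then gives $|\Delta|^2-|\delta|^2=1$.

\begin{lemma}\label{lower}
For real $(\mu,\nu)$, $|\Delta|\to\infty$ as $k\to\infty$. For fixed real $\nu$, $\mu^{-1}\log|\Delta|\to\ell$ as $\mu\to+\infty$.
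\end{lemma}

\begin{proof}
Fix $\eta\in(0,\ell/2)$ and let $\kappa=(\mu^2+\nu^2\inf b)^{1/2}-1$. For large $k$ we have $Q\geq\kappa^2$ on $[\eta,\ell-\eta]$. The solution
\[ y=\frac{u_+'(\eta)\,u_--u_-'(\eta)\,u_+}{2i\lambda}\]
has $y(\eta)=1$ and $y'(\eta)=0$, so $y(\ell-\eta)\geq\cosh\kappa(\ell-2\eta)$. On the other hand, $|u_\pm|\leq2|\Delta||v_-|$ by \eqref{char}, so \eqref{bound} gives $y(\ell-\eta)\leq C|\Delta|e^{2\eta\Theta}$. Hence
\[ \log|\Delta|\geq(\ell-2\eta)\kappa-2\eta\Theta-C .\]
Since $\Theta\leq C\kappa$ for large $k$, a small $\eta$ gives the first claim. Letting $\mu\to+\infty$ and then $\eta\to0$ gives the lower bound in the second claim, and \eqref{type} gives the upper bound.
\end{proof}

\subsection{Link with the scattering operator}

Define the transmission and reflection operators $T,R$ on $\Hc$ by
\[ S_g(\lambda)(0,Y)=-\frac{\omega_-}{\omega_+}\,(TY,RY).\]
For $(\mu,\nu)=(\mu_m,\nu_m)$, the function $f=\phi^{-1}u_-Y_m$ solves the Helmholtz equation, by \eqref{sep}. By Lemma \ref{ends} and \eqref{char}, it equals $t^{1-i\lambda}Y_m+o(t)$ at $x^1=0$, and $(\Delta\,t^{1+i\lambda}+\delta\,t^{1-i\lambda})Y_m+o(t)$ at $x^1=A$. So $f\in\mathcal B^\star$, and comparison with \eqref{scat} yields
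\begin{equation}\label{TR}
TY_m=\frac1{\Delta(\mu_m,\nu_m)}\,Y_m,\qquad RY_m=\frac{\delta(\mu_m,\nu_m)}{\Delta(\mu_m,\nu_m)}\,Y_m .
\end{equation}
From now on we assume only that $\rho=\tilde\rho$, $T=\tilde T$ and $R=\tilde R$.

\section{The inverse problem for the angular equations}\label{angular}

\begin{prop}\label{ang}
We have $\alpha=\tilde\alpha$, $\beta=\tilde\beta$, $H=\tilde H$ and $L=\tilde L$.
\end{prop}

\begin{proof}
The first two equalities follow from $\rho=\tilde\rho$ and \eqref{ab}. Hence $H-\tilde H$ is the multiplication by $V=V_H-\tilde V_H$.

Let $X$ be the eigenspace of $T=\tilde T$ which contains $Y_1$. By \eqref{TR} and Lemmas \ref{basis} and \ref{lower}, the eigenvalues of $T$ are non-zero and tend to $0$. So $X$ is spanned by finitely many $Y_m$, and likewise by finitely many $\tilde Y_m$. It is therefore invariant under $H$ and $\tilde H$, hence under $V$.

Let $P$ be the characteristic polynomial of $V$ acting on $X$. Then $P(V)Y_1=0$. As $Y_1\neq0$ on a dense set, the continuous function $P(V)$ vanishes on $\T$. Thus $V$ takes finitely many values, and it is constant because $\T$ is connected. This constant is $0$, since $H$ and $\tilde H$ have the same greatest lower bound. The same argument applies to $L-\tilde L$.
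\end{proof}

We may therefore take $\tilde Y_m=Y_m$, and \eqref{TR} gives
\begin{equation}\label{discrete}
\Delta=\tilde\Delta\quad\text{and}\quad\delta=\tilde\delta\qquad\text{at every point }(\mu_m,\nu_m).
\end{equation}

\section{The inverse problem for the radial equation}\label{radial}

\subsection{Complexification of the angular momenta}

The next lemma is all that we need to know about the distribution of the joint spectrum.

\begin{lemma}\label{net}
There are an open sector $\Gamma\subset\R^2$ with vertex $0$ and a constant $D>0$ such that every point of $\Gamma$ lies within distance $D$ of some $(\mu_m,\nu_m)$.
\end{lemma}

\begin{proof}
Choose $\max\beta<\gamma_1<\gamma_2<\min\alpha$, so that $0<\gamma_1<\gamma_2<1$. Let $\Gamma$ be the set of points $(\mu,\nu)=\kappa(\sqrt{1-\gamma},\sqrt\gamma)$ with $\kappa>0$ and $\gamma_1<\gamma<\gamma_2$. It suffices to treat $\kappa\geq1$. Fix a smooth function $\chi$ of norm $1$ in $\Hc$, compactly supported in a coordinate rectangle, and put
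\[ Z=\chi e^{i\kappa\Phi},\qquad \Phi=\int_0^{x^2}\sqrt{\rho_0(\alpha-\gamma)}+\int_0^{x^3}\sqrt{\rho_0(\gamma-\beta)} .\]
By \eqref{ab},
\[ (1-\beta)(\partial_2\Phi)^2+(1-\alpha)(\partial_3\Phi)^2=(1-\gamma)\rho,\qquad \beta(\partial_2\Phi)^2+\alpha(\partial_3\Phi)^2=\gamma\rho .\]
So the terms in $\kappa^2$ cancel in $(H-\mu^2)Z$ and $(L-\nu^2)Z$, and both functions are $O(\kappa)$ uniformly in $\gamma$. Parseval's formula gives
\[ \sum_m\big((\mu_m^2-\mu^2)^2+(\nu_m^2-\nu^2)^2\big)\,|\langle Z,Y_m\rangle|^2\leq C\kappa^2,\qquad\sum_m|\langle Z,Y_m\rangle|^2=1 .\]
Hence $|\mu_m^2-\mu^2|+|\nu_m^2-\nu^2|\leq C\kappa$ for some $m$. As $\mu_m+\mu$ and $\nu_m+\nu$ are at least $\kappa/C$, the lemma follows.
\end{proof}

We shall use the following classical fact twice (see for instance \cite[Appendix 2]{Si}).

\begin{lemma}\label{edge}
Let $h\in L^1(\R)$ have compact support. If $\int h(s)e^{\tau s}ds=O(e^{c\tau})$ as $\tau\to+\infty$, then $h=0$ almost everywhere on $(c,\infty)$.
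\end{lemma}

\begin{proof}
The function $\tau\mapsto\int_c^\infty h(s)e^{\tau(s-c)}ds$ is entire and of exponential type. It is bounded for $\re\tau\leq0$ and, by hypothesis, for $\tau\geq0$. By the Phragm\'en--Lindel\"of and Liouville theorems it is constant. It tends to $0$ as $\tau\to-\infty$, so it vanishes, and the Fourier transform is injective.
\end{proof}

The next statement is a special case of Berndtsson's theorem \cite{Ber}; see also \cite{LR} for related results on nets in cones. We prove it directly. The idea of comparing a maximum point with a nearby zero goes back to Beurling's sampling theorem \cite{Beu}, and Gaussian weights are a standard way of detecting the edge of a support in analytic microlocal analysis.

\begin{prop}\label{unique}
Let $F$ be entire on $\C^2$, with $|F(\zeta)|\leq Ce^{C|\re\zeta|}$. Suppose that every point of an open sector $\Gamma\subset\R^2$ with vertex $0$ lies within distance $D$ of a real zero of $F$. Then $F=0$.
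\end{prop}

\begin{proof}
Suppose that $F\neq0$. Multiply $F$ by $\sinh\zeta_1\sinh\zeta_2/(\zeta_1\zeta_2)$ and by a constant. By the Paley--Wiener theorem, we may then assume that $F(\zeta)=\int h(s)e^{s\cdot\zeta}ds$, where $h$ has compact support and $\|h\|_{L^1}=1$.

\smallskip\noindent\emph{The weight.} Choose $s_*\in\R^2$ with $\supp h-s_*\subset\Gamma$. Let $s_0$ be a point of $\supp h$ farthest from $s_*$, and let $p=s_0-s_*\in\Gamma$. Multiplying $F$ by $e^{-s_0\cdot\zeta}$, we may assume that $s_0=0$. Thus $0\in\supp h$, and every $s\in\supp h$ satisfies $|s+p|\leq|p|$, that is, $s\cdot p\leq-|s|^2/2$. For $\tau>0$ and $\xi\in\R^2$ it follows that
\[ s\cdot\xi\leq|s||\xi-\tau p|-\frac\tau2|s|^2\leq\frac{|\xi-\tau p|^2}{2\tau}.\]
Let $\eta>0$ be small and $\tau$ large. Writing $\zeta^2=\zeta_1^2+\zeta_2^2$, we set
\[ G(\zeta)=F(\zeta)\exp\Big(-\frac{(\zeta-\tau p)^2}\tau-\eta^2\tau\Big),\]
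so that
\begin{equation}\label{G}
|G(\xi+iy)|\leq\exp\Big(-\frac{|\xi-\tau p|^2}{2\tau}+\frac{|y|^2}\tau-\eta^2\tau\Big).
\end{equation}
In particular $|G|\leq1$ for $|y|\leq\eta\tau$, and $|G|$ attains its maximum $M\in(0,1]$ over $\R^2$ at a point $\xi_0$. The three lines theorem, applied to $z\mapsto G(\xi+zy/|y|)$, gives
\begin{equation}\label{three}
|G(\xi+iy)|\leq M^{1-|y|/(\eta\tau)},\qquad|y|\leq\eta\tau .
\end{equation}

\smallskip\noindent\emph{The maximum is exponentially small.} Let $d>0$ be the distance from $p$ to $\R^2\setminus\Gamma$. If $\xi_0\notin\Gamma$, then $M\leq e^{-d^2\tau/2}$ by \eqref{G}. If $\xi_0\in\Gamma$, then $G$ has a real zero $\xi_1$ with $|\xi_1-\xi_0|\leq D$. Apply the Schwarz lemma on the disc of centre $\xi_1$ and radius $2D$ in the complex line through $\xi_1$ and $\xi_0$. With \eqref{three}, it gives
\[ M=|G(\xi_0)|\leq\tfrac12M^{1-2D/(\eta\tau)},\qquad\text{that is,}\qquad M\leq2^{-\eta\tau/(2D)} .\]
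Fix $\eta$ so small that $4\eta^2\leq d^2/2$ and $4\eta\leq(\log2)/(2D)$. In both cases $M\leq e^{-4\eta^2\tau}$ for all large $\tau$.

\smallskip\noindent\emph{Conclusion.} For fixed $y\in\R^2$ and large $\tau$, \eqref{three} now gives
\[ |F(\tau p+iy)|\leq e^{\eta^2\tau}|G(\tau p+iy)|\leq e^{\eta^2\tau}M^{1/2}\leq e^{-\eta^2\tau}.\]
Rotate the coordinates so that $p=(|p|,0)$, and take $y=(0,y_2)$. By Lemma \ref{edge}, $\int h(s_1,s_2)e^{is_2y_2}ds_2=0$ for almost every $s_1>-\eta^2/|p|$. This holds for every rational $y_2$, so $h=0$ almost everywhere in the half-plane $s_1>-\eta^2/|p|$. This contradicts $0\in\supp h$.
\end{proof}

By \eqref{type}, \eqref{discrete} and Lemma \ref{net}, the proposition applies to $\Delta-\tilde\Delta$ and to $\delta-\tilde\delta$.

\begin{coro}\label{cam}
We have $\Delta=\tilde\Delta$ and $\delta=\tilde\delta$ on $\C^2$.
\end{coro}

\subsection{Recovery of the radial potential}

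The following argument is a variant of Bennewitz's proof of the Borg--Marchenko theorem \cite{Be}, which was adapted to singular potentials in \cite{KST}. It needs no asymptotics beyond \eqref{bound} and Lemma \ref{lower}.

\begin{prop}\label{BM}
We have $\ell=\tilde\ell$, and $q=\tilde q$, $b=\tilde b$ on $(0,\ell)$.
\end{prop}

\begin{proof}
Lemma \ref{lower} and Corollary \ref{cam} give $\ell=\tilde\ell$. Fix $\nu\in\{0,1\}$ and $r\in(0,\ell)$, and consider the even entire function
\[ P(\mu)=v_+(r)\tilde v_-(r)-v_-(r)\tilde v_+(r).\]
By \eqref{bound}, $P(\mu)=O(|\mu|^{-1}e^{2\ell|\re\mu|})$ as $|\mu|\to\infty$. Hence $P(\mu)=\int h(s)e^{\mu s}ds$ with $h\in L^2(\R)$ even and compactly supported. By Corollary \ref{cam}, the relation \eqref{char} has the same coefficients for the two metrics. So
\[ \Delta\,P=u_-(r)\tilde v_-(r)-v_-(r)\tilde u_-(r),\]
which is $O(e^{\ell\mu})$ as $\mu\to+\infty$, by \eqref{bound}. Since $|\Delta|=e^{\ell\mu+o(\mu)}$, we get $P(\mu)=O(e^{c\mu})$ for every $c>0$. By Lemma \ref{edge}, $h$ vanishes on $(0,\infty)$. As $h$ is even, $P=0$.

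Take $\mu=0$. The solutions $v_-$ and $\tilde v_-$ have no zeros, because their Wronskians with their conjugates are non-zero. We have shown that $v_+/v_-=\tilde v_+/\tilde v_-$ on $(0,\ell)$. Differentiation gives $2i\lambda/v_-^2=2i\lambda/\tilde v_-^2$, so $v_-=\pm\tilde v_-$. Then \eqref{rad} gives $q+\nu^2b=\tilde q+\nu^2\tilde b$, for both $\nu=0$ and $\nu=1$.
\end{proof}

\section{Resolution of the inverse problem}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{ang} and \ref{BM}, the two metrics have the same $\ell$, $\rho$, $\sigma_2$ and $\sigma_3$. It remains to compare $\phi$ and $\tilde\phi$ in \eqref{normal}. The left-hand side of \eqref{key} is also the same for both metrics. So, at any fixed point of $\T$, the positive function $w=\tilde\phi/\phi$ satisfies
\begin{equation}\label{yamabe}
(\phi^2w')'=\phi\tilde\phi\Big(\frac{\tilde\phi''}{\tilde\phi}-\frac{\phi''}\phi\Big)=E\sigma_2\sigma_3\,\phi^6\,w\,(w^4-1).
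\end{equation}
By Lemma \ref{ends}, $w\to1$ at both ends of $(0,\ell)$. If $w>1$ somewhere, then $w$ has an interior maximum greater than $1$. There the left-hand side of \eqref{yamabe} is non-positive and the right-hand side is positive, which is impossible. A minimum less than $1$ is excluded in the same way. Hence $\phi=\tilde\phi$.

Thus $g$ in the coordinates $(r,x^2,x^3)$ and $\tilde g$ in the coordinates $(\tilde r,x^2,x^3)$ have the same expression. The diffeomorphism
\[ \Psi(x^1,x^2,x^3)=\big(r^{-1}(\tilde r(x^1)),\,x^2,\,x^3\big)\]
satisfies $\tilde g=\Psi^\star g$ and extends as the identity on $\{x^1=0\}$ and $\{x^1=A\}$.
\end{proof}

\begin{remark}
An equation of the type \eqref{yamabe} appears in \cite[Section 4.2]{Go}, where it is treated as a Cauchy problem at $r=0$. This point is singular: for $\phi=r^{-1/2}$ and $\sigma_2\sigma_3=1$, the linearization of \eqref{yamabe} at $w=1$ has the solution $r^{1+\sqrt{1+4E}}$, whose Cauchy data vanish. The maximum principle avoids this difficulty by using both ends.
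\end{remark}

\appendix
\section{Removing the normalization (N)}\label{app}

This appendix is a complement, and is not needed for Theorem \ref{main} under the conventions of \cite{Go}. Suppose that $g$ and $\tilde g$ satisfy Definition \ref{def}, but that \eqref{N} only holds in coordinates $y^j(x^j)$ for $g$ and $\tilde y^j(x^j)$ for $\tilde g$. Section \ref{direct} applies to each metric separately. The hypothesis is now that $g_0$ and $\tilde g_0$ have the same area form and that $S_g(\lambda)=S_{\tilde g}(\lambda)$. As in the smooth case \cite{JSB}, the high-frequency behaviour of $R$ determines the boundary metric.

\begin{lemma}\label{symbol}
There is $\varrho\neq0$, depending only on $\lambda$, such that $\kappa^{2i\lambda}\delta/\Delta\to\varrho$ when $(\mu,\nu)$ is real and $\kappa=(\mu^2+\nu^2)^{1/2}\to\infty$.
\end{lemma}

\begin{proof}
Rescale \eqref{volterra} at the end $r=\ell$. By Lemma \ref{ends}, the rescaled function $w$ tends to $z^2$ in $L^1((0,z_1),dz/z)$ for every $z_1$. So $\hat v_\pm(z)=\kappa^{1/2\pm i\lambda}v_\pm(\ell-z/\kappa)$ converges locally uniformly to the solution $j_\pm\sim z^{1/2\pm i\lambda}$ of
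\[ j''=\big(1-(\lambda^2+\tfrac14)z^{-2}\big)j .\]
The same holds for $u_\pm$ at $r=0$. By \eqref{char},
\[ U(z):=\kappa^{1/2+i\lambda}\,u_-(\ell-z/\kappa)/\Delta=\hat v_+(z)+\kappa^{2i\lambda}(\delta/\Delta)\,\hat v_-(z).\]
For a large fixed $z_0$, we have $Q\geq0$ on $[z_0/\kappa,\ell-z_0/\kappa]$, so $|U|^2$ is convex on $[z_0,\kappa\ell-z_0]$. Its values at the two endpoints are bounded independently of $\kappa$, because $|\Delta|\geq1$ and $|\delta/\Delta|\leq1$. Hence $j_++\varrho j_-$ is bounded at infinity for every limit point $\varrho$ of $\kappa^{2i\lambda}\delta/\Delta$. The limit equation has unbounded solutions, so $j_+$ and $j_-=\overline{j_+}$ are both unbounded. Therefore $\varrho$ is unique and non-zero.
\end{proof}

\begin{prop}
Theorem \ref{main} holds without the normalization \eqref{N}.
\end{prop}

\begin{proof}
Fix a point $x_*\in\T$, a covector $\xi\neq0$ at $x_*$ and a non-zero $\chi\in C_c^\infty(\R^2)$. The norms of the wave packets $Z_n=n^{1/2}\chi(n^{1/2}(x-x_*))e^{in\xi\cdot x}$ have a positive limit. Since $H+L$ is $-\Delta_{g_0}$ plus a potential,
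\[ \big\|\big(n^{-2}(H+L)-|\xi|_{g_0}^2\big)Z_n\big\|=O(n^{-1/2}).\]
So, up to $o(1)$ in norm, $Z_n$ only involves the $Y_m$ with $(\mu_m^2+\nu_m^2)/n^2=|\xi|^2_{g_0}+O(n^{-1/4})$. By \eqref{TR} and Lemma \ref{symbol},
\[ n^{2i\lambda}RZ_n=\varrho\,|\xi|_{g_0}^{-2i\lambda}Z_n+o(1).\]
As $R=\tilde R$, the continuous function $|\xi|_{g_0}/|\xi|_{\tilde g_0}$ of $(x_*,\xi)$ takes its values in the discrete set $e^{\pi\mathbb Z/\lambda}$. It is therefore constant, and the equality of the area forms gives $g_0=\tilde g_0$.

Comparing the coefficients of these metrics, we find $d\tilde y^2/dy^2=d\tilde y^3/dy^3$. The two sides depend on different variables, so they equal a constant $c$. In the coordinates $(y^2,y^3)$, the formulas \eqref{ab}--\eqref{sep} hold for $\tilde g$ with $\tilde\rho,\tilde\rho_0,\tilde s_{21},\tilde s_{31}$ multiplied by $c^2$, the operators $\tilde H,\tilde L$ being unchanged. Moreover $c^2\tilde\rho=\rho$. Sections \ref{angular}--\ref{end} now apply word for word.
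\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} {\sc Bennewitz C.}, {\em A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. {\bf 218} (2001), 131--132.
\bibitem{Ber} {\sc Berndtsson B.}, {\em Zeros of analytic functions of several variables}, Ark. Mat. {\bf 16} (1978), 251--262.
\bibitem{Beu} {\sc Beurling A.}, {\em Local harmonic analysis with some applications to differential operators}, in Collected Works, Vol. 2, Birkh\"auser (1989).
\bibitem{Bo} {\sc Boas R. P.}, {\em Entire functions}, Academic Press (1954).
\bibitem{CdV} {\sc Colin de Verdi\`ere Y.}, {\em Spectre conjoint d'op\'erateurs pseudo-diff\'erentiels qui commutent. I. Le cas non int\'egrable}, Duke Math. J. {\bf 46} (1979), 169--182.
\bibitem{DKN1} {\sc Daud\'e T., Kamran N., Nicoleau F.}, {\em Inverse scattering at fixed energy on asymptotically hyperbolic Liouville surfaces}, Inverse Problems {\bf 31} (2015); arXiv:1409.6229.
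\bibitem{DKN2} {\sc Daud\'e T., Kamran N., Nicoleau F.}, {\em The anisotropic Calder\'on problem on 3-dimensional conformally St\"ackel manifolds}, J. Spectr. Theory {\bf 11} (2021), 1669--1726.
\bibitem{FY} {\sc Freiling G., Yurko V.}, {\em Inverse problems for differential operators with singular boundary conditions}, Math. Nachr. {\bf 278} (2005), 1561--1578.
\bibitem{Go} {\sc Gobin D.}, {\em Inverse scattering at fixed energy on three-dimensional asymptotically hyperbolic St\"ackel manifolds}, Publ. Res. Inst. Math. Sci. {\bf 54} (2018), 245--316; arXiv:1605.05115.
\bibitem{Ho} {\sc H\"ormander L.}, {\em The analysis of linear partial differential operators I}, Springer (1983).
\bibitem{IK} {\sc Isozaki H., Kurylev Y.}, {\em Introduction to spectral theory and inverse problem on asymptotically hyperbolic manifolds}, MSJ Memoirs {\bf 32} (2014).
\bibitem{JSB} {\sc Joshi M. S., S\'a Barreto A.}, {\em Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. {\bf 184} (2000), 41--86.
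\bibitem{KST} {\sc Kostenko A., Sakhnovich A., Teschl G.}, {\em Weyl--Titchmarsh theory for Schr\"odinger operators with strongly singular potentials}, Int. Math. Res. Not. (2012), 1699--1747.
\bibitem{LR} {\sc Logvinenko V., Russakovskii A.}, {\em Cartwright-type and Bernstein-type theorems for functions analytic in a cone}, arXiv:math/9402201 (1994).
\bibitem{OAI} {\sc OpenAI}, {\em Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint (September 2026), github.com/openai/math.
\bibitem{Re} {\sc Regge T.}, {\em Introduction to complex orbital momenta}, Nuovo Cimento {\bf 14} (1959), 951--976.
\bibitem{Si} {\sc Simon B.}, {\em A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. {\bf 150} (1999), 1029--1057.
\end{thebibliography}

\end{document}
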